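\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[$k$-positive maps and completely positive maps]{When there are many more $k$-positive maps\\ than completely positive maps}
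\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le k<n\le m$. The fraction of $k$-positive maps $M_n(\CC)\to M_m(\CC)$ that are completely positive is shown to tend to $0$ if and only if $(n-k)^2(m-k)^3/m\to\infty$, and to $1$ if and only if this quantity tends to $0$. For $n=m$ the transition therefore occurs at $n-k\asymp n^{1/5}$. Szarek, Werner and \.Zyczkowski predicted that $(k+1)$-positive maps are rare among $k$-positive maps. This is proved for $n-k\ge Cn/\sqrt{\log n}$ and disproved for $n-k=o(n^{1/5})$. One ingredient is a bound, in terms of degree and codimension, on the fraction of hermitian forms nonnegative on a projective variety that are positive semidefinite.
\end{abstract}

\maketitle

\section{Introduction}

Write $M_n$ for the complex $n\times n$ matrices and $\HH_n$ for the hermitian ones. A $\ast$-linear map $\Phi:M_n\to M_m$ is \textbf{$k$-positive} if $\mathrm{id}_{M_k}\otimes\Phi$ preserves positive semidefiniteness, and \textbf{completely positive (cp)} if this holds for all $k$. Passing to the adjoint map, we may assume $n\le m$. The cones of $k$-positive maps then form a chain
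$$\Pos_1\supsetneq\Pos_2\supsetneq\cdots\supsetneq\Pos_n=\CP,$$
see \cite{Cho72,Cho75}. In quantum information theory, maps in $\Pos_k\setminus\CP$ are used to certify that a state has Schmidt number larger than $k$ \cite{TH00}.

A prime will denote the section of a cone by the hyperplane $\tr\Phi(I_n)=1$. For $1\le k<n$ put
$$p^{(k)}_{n,m}=\frac{\Vol\CP'}{\Vol\Pos_k'},\qquad q^{(k)}_{n,m}=\frac{\Vol\Pos_{k+1}'}{\Vol\Pos_k'}.$$
These are the probabilities that a random $k$-positive map is cp, respectively $(k+1)$-positive.

The case $k=1$ has been studied most. Szarek, Werner and \.Zyczkowski \cite{SWZ08} showed that $p^{(1)}_{n,n}\to0$. Klep, McCullough, \v Sivic and Zalar \cite{KMSZ}, using Blekherman's method \cite{Ble06}, proved that $p^{(1)}_{n,m}\to0$ as $m\to\infty$ once $n$ exceeds an explicit constant, roughly $5\cdot10^8$. For general $k$ the following is known.

\begin{theorem}[Szarek, Werner, \.Zyczkowski \cite{SWZ11}]\label{swz}
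The number $\big(p^{(k)}_{n,n}\big)^{1/(n^4-1)}$ lies between two absolute constant multiples of $\sqrt{k/n}$.
\end{theorem}

The constants get raised to the power $n^4-1$. Hence Theorem \ref{swz} distinguishes $\Pos_k$ from $\CP$ only when $k/n$ is small, and it does not in general distinguish consecutive cones. Nevertheless, it led its authors to predict that $\Pos_{k+1}$ fills only a small part of $\Pos_k$ \cite{SWZ11}. In this paper we estimate the volume ratios themselves, instead of their roots.

\subsection{Main results and reader's guide}

Throughout, $1\le k<n\le m$, and $C$ denotes a positive absolute constant whose value may change from line to line. We have three main results. The first shows that $p^{(k)}_{n,m}$ is governed by the single parameter
$$\tau=\frac{(n-k)^2(m-k)^3}{m}.$$

\begin{theorem}\label{main}
We have
$$p^{(k)}_{n,m}\le\exp(-\tau/41).$$
Moreover, there is an absolute constant $\eps>0$ such that
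$$p^{(k)}_{n,m}\ge\exp(-C\tau)\qquad\text{whenever}\qquad(n-k)(m-k)^2\le\eps m.$$
\end{theorem}

This decides, for every regime of the three parameters, whether cp maps are rare.

\begin{corollary}\label{threshold}
Along any sequence of triples $(k,n,m)$,
$$p^{(k)}_{n,m}\to0\iff\tau\to\infty,\qquad\qquad p^{(k)}_{n,m}\to1\iff\tau\to0.$$
In particular, almost all $k$-positive maps on $M_n$ are cp if $n-k=o(n^{1/5})$, and almost none are if $(n-k)/n^{1/5}\to\infty$. For fixed $n\ge2$ and every $k<n$ we have $\lim_{m\to\infty}p^{(k)}_{n,m}=0$.
\end{corollary}

\begin{proof}
Since $(n-k)(m-k)^2\le(\tau m)^{2/3}$, the lower bound in Theorem \ref{main} applies to all but finitely many of the triples with $\tau$ below a given number. For each of the others $p^{(k)}_{n,m}>0$, by Lemma \ref{tracenorm}. Finally, $\tau\to0$ forces $m\to\infty$.
\end{proof}

The second result concerns consecutive cones.

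\begin{theorem}\label{consecutive}
We have
$$\log\frac1{q^{(k)}_{n,m}}\ \ge\ nm\,\exp\Big(-\frac{Cnm}{(n-k)(m-k)}\Big)-1.$$
\end{theorem}

Thus the prediction of \cite{SWZ11} is correct for all but a vanishing proportion of the levels $k$, and it fails near the end of the chain.

\begin{corollary}\label{prediction}
Let $n\to\infty$. Then $q^{(k)}_{n,n}\to0$ uniformly for $1\le k\le n-Cn/\sqrt{\log n}$, while $q^{(k)}_{n,n}\to1$ if $n-k=o(n^{1/5})$.
\end{corollary}

\begin{proof}
Use Theorem \ref{consecutive} for the first statement. For the second use Corollary \ref{threshold} and $p^{(k)}_{n,n}\le q^{(k)}_{n,n}\le1$.
\end{proof}

The third result is the source of the upper bound in Theorem \ref{main}. For a closed complex cone $\{0\}\ne Y\subseteq\CC^N$ define
$$\cK(Y)=\{W\in\HH_N:\psi^*W\psi\ge0\text{ for all }\psi\in Y\},\qquad Z(Y)=\int_{\cK(Y)}e^{-\tr W}\dd W,$$
and $p(Y)=Z(\CC^N)/Z(Y)$. If the trace is positive on $\cK(Y)\setminus\{0\}$, then by homogeneity $p(Y)$ is the ratio of the volumes of the trace one sections. So it is the fraction of hermitian forms nonnegative on $Y$ that are sums of hermitian squares.

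\begin{theorem}\label{variety}
If $Y\subsetneq\CC^N$ is the cone over an irreducible projective variety of codimension $c$ and degree $\delta$, then
$$p(Y)\le\exp\Big(-\frac{c^2}{2e^2\,\delta^{1/c}}\Big).$$
\end{theorem}

Section \ref{sec:prelim} expresses the volume ratios as exponential moments. Theorem \ref{variety} and the upper bound in Theorem \ref{main} are proved in Section \ref{sec:upper}. The lower bound is proved in Section \ref{sec:lower}, and Theorem \ref{consecutive} in Section \ref{sec:consecutive}.

\begin{remark}
We do not determine the limit of $q^{(k)}_{n,n}$ between the two ranges of Corollary \ref{prediction}. By Theorem \ref{main}, the sum of $\log(1/q^{(k)}_{n,n})$ over $n-k\le L$ is $o(L)$ when $L=o(n^{1/4})$, so the prediction fails for most of these levels as well. We also do not treat the maps between real symmetric matrices studied in \cite{KMSZ}.
\end{remark}

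\subsubsection{Comparison with earlier methods}
When $k/n$ is small, the exponents in \cite{SWZ08,SWZ11,KMSZ} exceed ours by a logarithmic factor. Those papers rely on inequalities from convex geometry, which lose a factor exponential in $n^2m^2$. The transition in Corollary \ref{threshold} is invisible at that scale, because it is decided by the lowest eigenvalues of the Choi matrix.

Several of our tools have predecessors. That degree and codimension control the gap between nonnegative forms and sums of squares is the theme of \cite{BSV}. Lemma \ref{tube} is a Gaussian form of the tube estimates used for condition numbers \cite{Dem88,BCL06}. Lemma \ref{distance}(2) is an estimate of the type proved by Szarek \cite{Sza91}. Lemma \ref{column} is in the spirit of Wegner's estimate \cite{Weg81}, and bounds like Lemma \ref{tracenorm} are known in sharper form \cite{ADMPR}. We include proofs of the versions we need.

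\section{Volumes as exponential moments}\label{sec:prelim}

In this section we pass from maps to random matrices. Put
$$N=nm,\qquad a=n-k,\qquad b=m-k,\qquad c=ab,$$
so that $a\le b$ and $\tau=c^2b/m$. Identify $\CC^N=\CC^n\otimes\CC^m$ with the $n\times m$ matrices, and write $|\cdot|$ for the Euclidean norm. Let $Y_k$ be the set of matrices of rank at most $k$. It is an irreducible cone of codimension $c$.

A map $\Phi$ is $k$-positive if and only if its \textbf{Choi matrix} $\sum_{i,j}E_{ij}\otimes\Phi(E_{ij})$ lies in $\cK(Y_k)$, see \cite{SSZ09}. The trace of this matrix is $\tr\Phi(I_n)$.

\begin{lemma}\label{tracenorm}
The trace norm of $W\in\cK(Y_k)$ satisfies $\|W\|_1\le\frac{3n}{k}\tr W$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the negative spectral subspace of $W$. Denote partial traces over $\CC^n$ by a subscript $B$. Then $W_B\succeq0$ and $P_B\preceq nI$. For a uniformly random projection $\Pi\in M_n$ of rank $k$,
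$$\EE\,(\Pi\otimes I)P(\Pi\otimes I)=\frac{k}{n(n^2-1)}\big((kn-1)P+(n-k)\,I\otimes P_B\big).$$
The left side pairs nonnegatively with $W$. Hence
$$-\tr WP\le\frac{n(n-k)}{kn-1}\tr W\le\frac nk\tr W.$$
Now use $\|W\|_1=\tr W-2\tr WP$.
\end{proof}

So the sections $\Pos_k'$ are compact, and
$$p^{(k)}_{n,m}=p(Y_k),\qquad q^{(k)}_{n,m}=Z(Y_{k+1})/Z(Y_k).$$
For a cone $Y$ let
$$\mu_Y(W)=\min\{\psi^*W\psi:\psi\in Y,\ |\psi|=1\}.$$
If $Z(Y)<\infty$, we write $\Pr_Y$ and $\EE_Y$ for probability and expectation under the density $e^{-\tr W}/Z(Y)$ on $\cK(Y)$.

\begin{proposition}\label{moment}
Let $Y\subseteq Y'$ and $Z(Y')<\infty$. Then $\EE_{Y'}\mu_{Y'}=1/N$, and
$$\frac{Z(Y)}{Z(Y')}=\EE_{Y'}\,e^{N(\mu_Y-\mu_{Y'})}\ge\exp\big(N\,\EE_{Y'}(\mu_Y-\mu_{Y'})\big).$$
\end{proposition}

\begin{proof}
Write $W=W_0+sI$ with $\tr W_0=0$. Then $W\in\cK(Y)$ if and only if $s\ge-\mu_Y(W_0)$. Integrating over $s$ shows that $Z(Y)$ is a fixed multiple of $\int e^{N\mu_Y(W_0)}\dd W_0$. It also shows that under $\Pr_{Y'}$ the matrix $W_0$ has density proportional to $e^{N\mu_{Y'}(W_0)}$, and that $\mu_{Y'}(W)$ is exponential with mean $1/N$. Since $\mu_Y-\mu_{Y'}$ depends only on $W_0$, the identity follows. The inequality is Jensen's.
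\end{proof}

A \textbf{Gaussian} vector or matrix will always have independent standard complex Gaussian entries. The squared norm $\gamma_d$ of a Gaussian vector in $\CC^d$ satisfies the Chernoff bounds
\begin{equation}\label{chernoff}
\Pr(\gamma_d\ge t)\le2^de^{-t/2},\qquad\Pr(\gamma_d\le d/2)\le e^{-d/8}.
\end{equation}
If $G$ is a Gaussian $d\times d'$ matrix with $d\le d'$, the eigenvalues of $GG^*$ have density proportional to
\begin{equation}\label{wishart}
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{d'-d}e^{-\lambda_i}.
\end{equation}
For $d=d'=N$ the law of $GG^*$ is $\Pr_{\CC^N}$. Eigenvalues are listed in increasing order.

\section{Hermitian forms nonnegative on a variety}\label{sec:upper}

In this section we prove Theorem \ref{variety}. The idea is to bound $\mu_Y$ below by the squared distance from a Gaussian matrix to a variety of known degree.

\subsection{Gaussian measure of tubes}

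Let $\Sigma\subseteq\CC^M$ be an irreducible algebraic cone of dimension $d$ and degree $D$. We use two classical facts about its $2d$-dimensional volume; see \cite[Chapter III]{Dem}. The first is that
\begin{equation}\label{degree}
\Vol\big(\Sigma\cap B(0,r)\big)=D\,\frac{\pi^dr^{2d}}{d!}.
\end{equation}
The second is the mean value inequality given by the Lelong--Jensen formula: for $y\in\Sigma$ and $F$ entire,
\begin{equation}\label{lelong}
\int_{\Sigma\cap B(y,r)}|F|^2\ge|F(y)|^2\,\frac{\pi^dr^{2d}}{d!}.
\end{equation}

\begin{lemma}\label{tube}
If $\Sigma$ has codimension $c\ge1$ and $G\in\CC^M$ is Gaussian, then
$$\Pr\big(\dist(G,\Sigma)^2\le\eta\big)\le D\,(e\eta/c)^c\qquad\text{for all }\eta>0.$$
\end{lemma}

\begin{proof}
Let $s>0$. Integrating \eqref{lelong} over $r$ gives
$$(s/\pi)^d\int_\Sigma|F(z)|^2e^{-s|z-y|^2}\ge|F(y)|^2.$$
Take for $y$ a point of $\Sigma$ nearest to $G$, and $F(z)=\exp(-s(y-G)^*(z-y))$. We obtain
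$$e^{-s\dist(G,\Sigma)^2}\le(s/\pi)^d\int_\Sigma e^{-s|z-G|^2}.$$
Now $\EE\,e^{-s|z-G|^2}=(1+s)^{-M}e^{-s|z|^2/(1+s)}$, and $\int_\Sigma e^{-u|z|^2}=D(\pi/u)^d$ by \eqref{degree}. Therefore $\EE\,e^{-s\dist(G,\Sigma)^2}\le D(1+s)^{-c}$. Apply Markov's inequality with $s=c/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{variety}}

Let $W$ have law $\Pr_{\CC^N}$, and let $\Gamma$ be a Gaussian $(N-1)\times N$ matrix.

\medskip\noindent\textbf{Claim 1:} $W$ and $\Gamma$ can be coupled so that $W-\lambda_1(W)I\succeq\Gamma^*\Gamma$.\medskip

By \eqref{wishart}, the numbers $\lambda_j(W)-\lambda_1(W)$, $j\ge2$, have the density \eqref{wishart} with $(d,d')=(N-1,N+1)$. The nonzero eigenvalues of $\Gamma^*\Gamma$ have this density with $(d,d')=(N-1,N)$. Appending a column to $\Gamma$ can only increase each ordered eigenvalue of $\Gamma\Gamma^*$. Both matrices in the claim are unitarily invariant, so we may give them the same Haar distributed eigenvectors. This proves Claim 1.

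\medskip\noindent\textbf{Claim 2:} The set $\Sigma$ of $(N-1)\times N$ matrices whose kernel meets $Y\setminus\{0\}$ is an irreducible algebraic cone of codimension $c$ and degree at most $\delta\binom{N-1}{c}$.\medskip

Let $M=N(N-1)$. The pairs $(\psi,\Gamma)\in\PP(Y)\times\PP^{M-1}$ with $\Gamma\psi=0$ form a projective bundle over $\PP(Y)$. It is irreducible of dimension $M-1-c$, and it projects onto $\PP(\Sigma)$. It is cut out by $N-1$ equations of bidegree $(1,1)$. If $\alpha,\beta$ are the two hyperplane classes, its intersection number with $\beta^{M-1-c}$ is thus
$$\int_{\PP(Y)\times\PP^{M-1}}(\alpha+\beta)^{N-1}\beta^{M-1-c}=\delta\binom{N-1}{c}.$$
This number is positive. So the projection is generically finite, and the number is a multiple of $\deg\Sigma$. This proves Claim 2.

\medskip
For a unit vector $\psi\in Y$ we have $\Gamma-\Gamma\psi\psi^*\in\Sigma$. Hence $\mu_Y(\Gamma^*\Gamma)\ge\dist(\Gamma,\Sigma)^2$. Put $H=N(\mu_Y(W)-\lambda_1(W))$. The two claims and Lemma \ref{tube} give
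$$\Pr(H\le x)\le\delta\Big(\frac{eN}{c}\Big)^c\Big(\frac{ex}{Nc}\Big)^c=\Big(\frac x{x_0}\Big)^c,\qquad x_0=\frac{c^2}{e^2\delta^{1/c}}.$$
So $\EE H\ge x_0/2$. Proposition \ref{moment} with $Y'=\CC^N$ completes the proof.\hfill\qedsymbol

\subsection{Proof of the upper bound in Theorem \ref{main}}

By Giambelli's formula \cite[Example 19.10]{Har92},
$$\deg Y_k=\prod_{i=0}^{a-1}\prod_{j=1}^{b}\frac{k+i+j}{i+j}\le\binom mb^a\le\Big(\frac{em}{b}\Big)^c.$$
Theorem \ref{variety} now yields $p(Y_k)\le\exp(-\tau/(2e^3))$, and $2e^3<41$.\hfill\qedsymbol

\section{When most $k$-positive maps are completely positive}\label{sec:lower}

In this section we prove the lower bound in Theorem \ref{main}. We assume
$$ab^2\le\eps m,$$
where $\eps\le10^{-3}$ is a sufficiently small absolute constant. Consider the infinite measure
$$\dd\nu=e^{-\tr W}\dd W/Z(\CC^N)$$
on all of $\HH_N$. Our goal is to show that $\nu(\cK(Y_k))\le e^{C\tau}$. Under $\nu$, the eigenvectors are Haar distributed given the eigenvalues. We first bound the mass of a spectrum with negative eigenvalues. Then we bound the probability that random eigenvectors make it $k$-positive.

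\subsection{The mass of a spectrum}

For a measurable set $E\subseteq\HH_N$ and $s\in\RR$ we have $\nu(E-\frac sNI)=e^s\nu(E)$. In particular,
\begin{equation}\label{shift}
\nu(\lambda_1\ge-s/N)=e^s.
\end{equation}

\begin{lemma}\label{mass}
Let $s\in\RR$, $0\le r<N$, and let $\Omega\subseteq\{y_1\ge\dots\ge y_r>0\}$ be measurable. Consider the matrices with exactly $r$ eigenvalues below $-s/N$, located at $-(s+y_i)/N$ for some $y\in\Omega$. Their $\nu$-measure is at most
$$e^s\int_\Omega\ \prod_{i=1}^r\exp\big(4\sqrt{y_i}+y_i/N\big)\,\dd y.$$
If $s\ge0$ and we also require $\lambda_N\ge t$, where $t\ge64N$, the bound may be multiplied by $2Ne^{-t/2}$.
\end{lemma}

\begin{proof}
By translation it suffices to treat $s=0$. Let $L_j$ be the Laguerre polynomials and $K(x,x')=\sum_{j<N}L_j(x)L_j(x')$. The unordered eigenvalues have $\nu$-density
$$\frac1{N!}\det[K(\lambda_i,\lambda_j)]_{i,j\le N}\ e^{-\sum\lambda_i}$$
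on all of $\RR^N$. Integrate $N-r$ variables over $(0,\infty)$, using the reproducing property of $K$. This is valid for arbitrary real values of the remaining variables. So the $r$ ordered negative eigenvalues have density $\det[K(\lambda_i,\lambda_j)]_{i,j\le r}\prod_{i\le r}e^{-\lambda_i}$.

By Hadamard's inequality this Gram determinant is at most $\prod_iK(\lambda_i,\lambda_i)$. Moreover,
$$|L_j(x)|\le\sum_{l\ge0}\frac{(j|x|)^l}{(l!)^2}\le e^{2\sqrt{j|x|}},\qquad\text{so}\qquad K(x,x)\le Ne^{4\sqrt{N|x|}}.$$
The substitution $\lambda_i=-y_i/N$ gives the first bound. For the second, retain one more variable before applying Hadamard's inequality. It contributes at most $\int_t^\infty Ne^{4\sqrt{Nx}-x}\dd x\le2Ne^{-t/2}$.
\end{proof}

When summing over $r$ we shall use
\begin{equation}\label{sum}
\sum_{r=0}^lx^r\le(1+x)^l\le e^{2l\sqrt x}\qquad(x\ge0).
\end{equation}

Write $R(\psi)=\dist(\psi,Y_k)$. Then $R(\psi)^2$ is the sum of the $a$ smallest eigenvalues of the $n\times n$ Gram matrix of the rows of $\psi$. In particular, $R(\psi)^2\le\frac an|\psi|^2$.

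\begin{lemma}\label{distance}
Let $G\in\CC^N$ be Gaussian.
\begin{enumerate}
\item For $y\in Y_k$ and $\sigma>0$, the variable $R(y+\sigma G)^2$ is stochastically dominated by $\sigma^2\gamma_c$.
\item Let $v=\sqrt N\,G/|G|$. For $x\ge576b^2$ we have $\Pr\big(R(v)^2>2ax/m\big)\le e^{-x/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the last $a$ rows of $y$ vanish. Condition on the first $k$ rows of $y+\sigma G$, and choose a $k$-dimensional subspace containing them. Projecting the other rows onto it produces a point of $Y_k$. The error is $\sigma$ times a Gaussian $a\times b$ matrix.

(2) Add $m-n$ Gaussian rows to $G$ to get a square matrix $\widetilde G$. By interlacing, $R(G)^2\le a\lambda_b(\widetilde G\widetilde G^*)$. Apply Lemma \ref{mass} in dimension $m$, with $s=-x$, $r<b$ and $y_i\le x$. By \eqref{sum} and $b\le m/4$,
$$\Pr\big(R(G)^2>ax/m\big)\le\exp\big(-x+6b\sqrt x+bx/m\big)\le e^{-x/2}.$$
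The event $|G|^2\ge N/2$ is independent of $v$ and has probability at least $1/2$. So the probability in (2) is at most $2e^{-x/2}\le e^{-x/4}$.
\end{proof}

\subsection{Finding a vector of low rank}

Put $x_i=-N\lambda_i$ and $C_0=20000$. For an integer $\rho$, call a spectrum \textbf{$\rho$-regular} if
$$\lambda_{\min(l,N)}\le\frac{C_0\,l^2}{N+l}\qquad\text{for all integers }l\ge\rho.$$
With $A=4\cdot1152\cdot2880\,C_0$, define
$$\theta_i(\rho)=A\rho\,\frac am\Big(b^2+\frac\rho i\Big).$$

\begin{proposition}\label{newton}
Let $\rho\ge600c$ be an integer. Fix a $\rho$-regular spectrum such that $x_i>\theta_i(\rho)$ for some $i\le c$. If $W$ has this spectrum and Haar distributed eigenvectors, then
$$\Pr\big(W\in\cK(Y_k)\big)\le e^{-\rho/256}.$$
\end{proposition}

\begin{proof}
Let $G_1,G_2,\dots$ be an infinite sequence of independent Gaussian vectors in $\CC^N$. Generate the eigenvectors by applying the Gram--Schmidt process to $G_1,\dots,G_N$. Then $G_1,\dots,G_l$ span the same space as the $\min(l,N)$ lowest eigenvectors. We start from a vector on which $W$ is negative, and move it into $Y_k$ using mostly low eigenvectors.

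\medskip\noindent\textbf{Step 1: the starting point.} Among the vectors $\sqrt N\,G_j/|G_j|$ with $j\le i$, let $\psi_0$ be the closest to $Y_k$, and put $R_0=R(\psi_0)$. Apply Lemma \ref{distance}(2) with $x=576b^2+4\rho/i$. Except with probability $e^{-\rho}$,
\begin{equation}\label{start}
R_0^2\le\frac{2a}m\Big(576b^2+\frac{4\rho}i\Big)\le10\eps\rho.
\end{equation}
Since $n\ge m/2$, we also have $R_0^2\le aN/n\le2\eps N$.

\medskip\noindent\textbf{Step 2: halving the distance.} Suppose $\psi_{s-1}$ has been constructed, and let $R=R(\psi_{s-1})$. If $R=0$, keep the vector unchanged from now on. Otherwise write $\psi_{s-1}=y+Ru$ with $y\in Y_k$ and $|u|=1$. Take the next $h=s\rho$ unused vectors $G_j$, put $z_j=u^*G_j$, and define
$$\Delta_s=-\frac R{|z|^2}\sum_j\overline{z_j}\,G_j,\qquad\psi_s=\psi_{s-1}+\Delta_s.$$
Conditionally on the past,
$$\Delta_s=-Ru+\sigma G',\qquad\psi_s=y+\sigma G',\qquad\sigma=R/|z|,$$
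where $G'$ is Gaussian in $u^\perp$ and independent of $z$. Complete it to a Gaussian vector $G=G'+\zeta u$ of $\CC^N$, with an independent scalar $\zeta$. By \eqref{chernoff}, Lemma \ref{distance}(1) and $h\ge600c$, the inequalities
$$|z|^2\ge\frac h2,\qquad R(y+\sigma G)^2\le\frac{\sigma^2h}{32},\qquad|\zeta|^2\le\frac h{32},\qquad|G|^2\le2(N+h)$$
hold except with probability $4e^{-h/128}$. They imply
\begin{equation}\label{step}
R(\psi_s)\le\sigma\sqrt{h/8}\le\frac R2,\qquad|\Delta_s|^2\le5R^2\,\frac{N+\rho}\rho.
\end{equation}
The probability that \eqref{start} or some instance of \eqref{step} fails is at most
$$e^{-\rho}+\sum_{s\ge1}4e^{-s\rho/128}\le e^{-\rho/256}.$$
Assume that none fails. Then $\psi_s$ converges to some $\psi\in Y_k$.

\medskip\noindent\textbf{Step 3: the value of $W$ at $\psi$.} By \eqref{step} and Step 1,
$$|\psi-\psi_0|^2\le20R_0^2(1+N/\rho)\le240\eps N\le N/4.$$
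So the component of $\psi$ in the span of the $i$ lowest eigenvectors has squared norm at least $N/4$.

Let $W_+$ be the positive part of $W$, and note that $W_+\psi_0=0$. The vector $\Delta_s$ lies in the span of $G_1,\dots,G_{2\rho s^2}$. Regularity and \eqref{step} give
$$|W_+^{1/2}\Delta_s|^2\le\frac{4C_0\rho^2s^4}{N+\rho}\,|\Delta_s|^2\le20C_0\rho\,s^4\,4^{1-s}R_0^2.$$
Since $\sum_{s\ge1}s^22^{1-s}=12$, we conclude from \eqref{start} that
$$\psi^*W\psi\le2880\,C_0\rho R_0^2-\frac{x_i}4\le\frac{\theta_i(\rho)-x_i}4<0.$$
Hence $W\notin\cK(Y_k)$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}

Write $\cK=\cK(Y_k)$. Let $\cD$ be the set of matrices that have at most $c$ negative eigenvalues and satisfy $x_1\le N^2$.

\medskip\noindent\textbf{Claim 1:} $\nu(\cK\setminus\cD)\le4Ne^{-50N}$.\medskip

Every subspace of dimension $c+1$ meets $Y_k\setminus\{0\}$. So each $W\in\cK$ has at most $c$ negative eigenvalues. Suppose that $x_1>N^2$. Let $v$ be a unit eigenvector for $\lambda_1$, and put $\omega=R(v)^2\le a/n$. A nearest point of $Y_k$ has the form $(1-\omega)v+w$, with $w\perp v$ and $|w|^2=\omega(1-\omega)$. Since $W$ is nonnegative there,
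$$\lambda_N\ge\frac ka\cdot\frac{x_1}N\ge\frac{128\,c\,x_1}N.$$
Here we used $k/a\ge m/(2a)\ge c/(2\eps)$.

For $X\ge N^2$, Lemma \ref{mass} with $s=0$ and \eqref{sum} bound the measure of the part of $\cK$ with $X<x_1\le2X$ by
$$2N\exp\big(-64cX/N+6c\sqrt{2X}+2cX/N\big)\le2Ne^{-50X/N}.$$
Summing over $X=2^jN^2$ proves Claim 1.

\medskip
Let $\rho_0=600c$, and let $\rho$ range over the numbers $2^j\rho_0$, $j\ge0$. Put
$$\cC_\rho=\{W:x_i\le\theta_i(\rho)\text{ for all }i\le c\},\qquad\cS_\rho=(\cD\cap\cC_{2\rho})\setminus\cC_\rho,\qquad T_\rho=\theta_1(2\rho).$$
The set $\cD$ is covered by $\cC_{\rho_0}$ and the sets $\cS_\rho$. On $\cS_\rho$ we have $0<x_1\le T_\rho$. Since $a\le b$ and $\rho\ge c$,
\begin{equation}\label{T}
T_\rho\le6A\tau\,\frac{\rho^2}{c^2}=6A\,\frac bm\,\rho^2\le\rho^2.
\end{equation}

\medskip\noindent\textbf{Claim 2:} $\nu(\cS_\rho)\le2T_\rho\,e^{\rho/512}$.\medskip

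If $T_\rho\le1$, then \eqref{shift} gives $\nu(\cS_\rho)\le e^{T_\rho}-1\le2T_\rho$. In general write $\theta_i(2\rho)=s+B/i$, where
$$s=2A\rho\,ab^2/m\le2A\eps\rho,\qquad B=4A\rho^2a/m,\qquad Bc\le4A\eps\rho^2.$$
Apply Lemma \ref{mass} with this $s$. On $\cD\cap\cC_{2\rho}$ we have $r\le c$ and $y_i\le\min(B/i,N^2)$. So the integrand is at most $\exp(5\sum\sqrt{y_i})\le e^{10\sqrt{Bc}}$. The volumes of the domains add up to at most
$$\sum_{r\le c}\frac{B^r}{r!}\le\sum_r\frac{(Bc)^r}{(r!)^2}\le e^{2\sqrt{Bc}}.$$
Thus, for $\eps$ small enough,
\begin{equation}\label{total}
\nu(\cD\cap\cC_{2\rho})\le\exp\big(s+12\sqrt{Bc}\big)\le e^{\rho/512}.
\end{equation}
This settles the case $T_\rho>1$ and proves Claim 2.

\medskip\noindent\textbf{Claim 3:} The matrices in $\cS_\rho$ whose spectrum is not $\rho$-regular have measure at most $(T_\rho+2Ne^{-16N})e^{-\rho}$.\medskip

Suppose first that regularity fails at an index $l\le N/16$, and put $x=C_0l^2/2$. Then fewer than $l$ eigenvalues lie below $x/N$. Apply Lemma \ref{mass} with $s=-x$. By \eqref{T} all $y_i$ are at most $2x$, and $y_1$ lies in an interval of length $T_\rho$. By \eqref{sum} the measure is at most
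$$T_\rho\exp\big(-x+6l\sqrt{2x}+x/8\big)\le T_\rho\,e^{-x/2}.$$
The sum over $l\ge\rho$ is at most $T_\rho e^{-\rho}$.

If regularity fails at an index $l>N/16$, then $\lambda_N\ge t:=\frac{C_0}{17}\max(\rho,N/16)\ge64N$. The last part of Lemma \ref{mass}, applied in the proof of \eqref{total}, bounds the measure by $2Ne^{\rho/512-t/2}\le2Ne^{-16N-\rho}$. This proves Claim 3.

\medskip
Proposition \ref{newton} applies to every $\rho$-regular spectrum occurring in $\cS_\rho$. Also $\nu(\cC_{\rho_0})\le e^{T_{\rho_0}}$ by \eqref{shift}. Together with the three claims this gives
$$\nu(\cK)\le e^{T_{\rho_0}}+4Ne^{-50N}+\sum_\rho\Big(2T_\rho e^{-\rho/512}+(T_\rho+2Ne^{-16N})e^{-\rho}\Big).$$
By \eqref{T} and $\tau\ge1/N$, the right side is at most $e^{C\tau}+C\tau\le e^{2C\tau}$. Since $\nu(\cK)=1/p^{(k)}_{n,m}$, the proof is complete.\hfill\qedsymbol

\section{Comparing consecutive cones}\label{sec:consecutive}

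In this section we prove Theorem \ref{consecutive}, for arbitrary $1\le k<n\le m$. There is no explicit matrix model for $\Pr_{Y_{k+1}}$. As a substitute we use that $\cK(Y)$ is closed under adding positive semidefinite matrices.

\subsection{A small ball estimate}

\begin{lemma}\label{column}
Suppose $Z(Y)<\infty$. For every unit vector $v\in\CC^N$ and every $r>0$,
$$\textstyle\Pr_Y\big(|Wv|\le r\big)\le C^N(r/N)^{2N-1}.$$
\end{lemma}

\begin{proof}
Take $v$ as the first basis vector. Then $Wv=(\alpha,w)\in\RR\times\CC^{N-1}$ has a density $f$, obtained by integrating over the other entries of $W$. For $\beta>0$ and $u\in\CC^{N-1}$ let $g=(\sqrt\beta,u/\sqrt\beta)$. Translation by $gg^*$ maps $\cK(Y)$ into itself and adds $(\beta,u)$ to $Wv$. Therefore
$$f(\alpha+\beta,w+u)\ge f(\alpha,w)\,e^{-\beta-|u|^2/\beta}.$$
Integrating over $(\beta,u)$ gives $1\ge f(\alpha,w)\,\pi^{N-1}(N-1)!$. The ball of radius $r$ has volume at most $2r\cdot\pi^{N-1}r^{2N-2}/(N-1)!$. So the probability is at most $2r^{2N-1}/((N-1)!)^2$, and the lemma follows from $N!\ge(N/e)^N$.
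\end{proof}

\subsection{Proof of Theorem \ref{consecutive}}

Let $W$ have law $\Pr_{Y_{k+1}}$. Fix $0<t\le1/4$ and put $s=2N\sqrt t\le N$. Let $E$ be the event that $\mu_{Y_k}(W)\le t$ and $\tr W\le4N^2$.

On $E$ choose a unit vector $\psi\in Y_k$ with $\psi^*W\psi\le t$. For each matrix unit $\chi$, the span of $\psi$ and $\chi$ lies in $Y_{k+1}$. So $|\chi^*W\psi|^2\le t\,\chi^*W\chi$ by the Cauchy--Schwarz inequality. Summing over $\chi$ gives
\begin{equation}\label{residual}
|W\psi|^2\le t\tr W\le s^2.
\end{equation}
We show that $W$ is unlikely to have such an approximate null vector in $Y_k$.

Take a $\frac12$-net, in the operator norm, of the isometries $\CC^k\to\CC^n$. Their ranges form a family of at most $C^N$ subspaces. Every $k$-dimensional subspace is the graph of a contraction over one of them. For each member fix an adapted orthonormal basis of $\CC^n$, and consider the chart
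$$y(X,B)=\begin{pmatrix}B\\XB\end{pmatrix},\qquad X\in\CC^{a\times k},\ |X|\le2\sqrt k,\qquad B\in\CC^{k\times m},\ |B|\le2.$$
The number of complex parameters is $d=ak+km=N-c$. Call $(X,B)$ \textbf{good} if $|y(X,B)|\ge1/2$ and $|Wy(X,B)|\le3s$. By Lemma \ref{column}, the expected fraction of good points in each chart, by volume, is at most $C^N(s/N)^{2N-1}$.

\medskip\noindent\textbf{Claim:} On $E$, the fraction of good points in some chart is at least $C^{-N}(s/N)^{2d}$.\medskip

In some chart $\psi=y(X,B)$ with $|X|\le\sqrt k$ and $|B|\le1$. Put $V=(16I+s^{-2}W^2)^{1/2}$. Consider the linear maps
$$J_1X'=\begin{pmatrix}0\\X'B\end{pmatrix},\qquad J_2B'=\begin{pmatrix}B'\\(X+X')B'\end{pmatrix},$$
the second of which depends on $X'$. Then $y(X+X',B+B')=\psi+J_1X'+J_2B'$. Choose first $X'$ and then $B'$ in the ellipsoids
$$\frac{|X'|^2}k+|VJ_1X'|^2\le1,\qquad|B'|^2+|VJ_2B'|^2\le1.$$
Each of the two increments $z$ satisfies $|z|\le1/4$ and $|Wz|\le s$. By \eqref{residual}, the point $(X+X',B+B')$ is good. So the fraction of good points is at least the infimum over $X'$ of
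$$4^{-d}\det(I+kJ_1^*V^2J_1)^{-1}\det(I+J_2^*V^2J_2)^{-1}.$$

Let $\Lambda_j$ be the product of the $j$ largest eigenvalues of $V^2$. Since $V\succeq I$, the operator $I\oplus V$ multiplies the Gram determinant of $j$ vectors by at most $\Lambda_j$. With the AM--GM inequality this gives
\begin{align*}
\det(I+kJ_1^*V^2J_1)&\le\Lambda_{ak}\det(I+kJ_1^*J_1)\le2^{ak}\Lambda_{ak},\\
\det(I+J_2^*V^2J_2)&\le\Lambda_{km}\det(I+J_2^*J_2)\le6^{km}\Lambda_{km}.
\end{align*}
On $E$ we have $\|W\|_1\le12nN^2/k$ by Lemma \ref{tracenorm}. So for $1\le j\le km$,
$$\Lambda_j\le\Big(4+\frac{\|W\|_1}{sj}\Big)^{2j}\le\Big(16\cdot\frac Ns\cdot\frac nk\cdot\frac Nj\Big)^{2j}\le C^N\Big(\frac Ns\Big)^{2j},$$
because $(n/k)^{km}\le2^N$ and $(N/j)^j\le2^N$. This proves the Claim.

\medskip
Markov's inequality and a union bound over the charts now yield
$$\Pr(E)\le C^N(s/N)^{2c-1}\le C^N(2\sqrt t)^c.$$
Hence $\Pr(E)\le1/4$ for $t=\exp(-C'N/c)$, where $C'$ is a large absolute constant. By homogeneity $\EE\tr W=N^2$, so $\Pr(\tr W>4N^2)\le1/4$. Thus $\mu_{Y_k}(W)>t$ with probability at least $1/2$. Since $\mu_{Y_k}(W)\ge0$, Proposition \ref{moment} gives
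$$\log\frac1{q^{(k)}_{n,m}}\ge N\,\EE\mu_{Y_k}(W)-1\ge\frac N2\exp\Big(-\frac{C'N}c\Big)-1.$$
As $c\le N$, the factor $\frac12$ can be absorbed into $C'$.\hfill\qedsymbol

\end{document}
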